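\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Fu}{\mathfrak{u}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Wavefront Sets in Cohomological Arthur Packets]{Distribution of Wavefront Sets in Cohomological Arthur Packets of Real Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Adams--Johnson packet of $\RU(p,q)$, $\SO(p,q)$ or $\Sp_{2n}(\BR)$, we determine in Theorem \ref{thm:main} how many members have a prescribed wavefront set. The answer is a product of Gaussian binomial coefficients, evaluated at $1$ for unitary groups and at $-1$ for orthogonal and symplectic groups. It gives a criterion for a real nilpotent orbit to occur in a given packet (Corollary \ref{cor:occur}) and multiplicity one for the largest orbits (Corollary \ref{cor:top}). We also show that the Gelfand--Kirillov dimension of a typical discrete series representation in rank $n$ falls short of the maximum by $\frac12 n\log n+O(n)$ (Theorem \ref{thm:typical}).
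\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we count the members of a cohomological Arthur packet of a real classical group according to their wavefront sets.

The wavefront set of an irreducible admissible representation $\pi$ of a real reductive group goes back to R.~Howe (\cite{H81}) and to D.~Barbasch and D.~Vogan (\cite{BV80}). It is a closed union of real nilpotent orbits. By a theorem of W.~Schmid and K.~Vilonen (\cite{SV00}), the Kostant--Sekiguchi correspondence matches it with the associated variety of $\pi$.

The wavefront set is far from constant on an Arthur packet. A conjecture of D.~Jiang (\cite{J14}) bounds it from above in terms of the Arthur $\mathrm{SL}_2$. For real groups, this bound was recently proved by J.~Adams, A.~Ionov, L.~Mason-Brown and D.~Vogan (\cite[Corollary 4.6.3]{AIMV}). It leaves open what happens below the bound. For a packet of discrete series, for instance, the bound is the whole nilpotent cone.

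\subsection{Wavefront sets in a packet}
The packets constructed by J.~Adams and J.~Johnson (\cite{AJ87}) consist of cohomologically induced modules $A_\Fq(\lambda)$, and they include all packets of discrete series. For quasi-split classical groups they agree with Arthur's packets (\cite{AMR18}). The wavefront set of each member is the closure of one real orbit, so the following question is natural.

\begin{prob}\label{prob}
Given an Adams--Johnson packet and a real nilpotent orbit, decide whether the closure of the orbit is the wavefront set of a member, and find the number of such members.
\end{prob}

The map from representations to orbits is well understood. It was computed by A.~Yamamoto (\cite{Y97}) and P.~Trapa (\cite{Tr05}), and Trapa also determined which orbits arise when $\Fq$ ranges over all $\theta$-stable parabolic subalgebras. For discrete series, D.~Jiang, D.~Liu, Z.~Luo, J.-J.~Ma and L.~Zhang (\cite{JLLMZ}) compute the orbit row by row from the enhanced $L$-parameter.

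Less is known about the fibers of this map. For the discrete series of $\mathrm{SU}(p,q)$, L.~Barchini and R.~Zierau (\cite{BZ08}) described the relevant components of Springer fibers. The same case appears, for the cyclic quiver with two vertices, in the work of B.~Deng and J.~Du (\cite[Section 4]{DD05}), who find the image and give an algorithm that lists each fiber. The largest orbits are studied by D.~Ciubotaru, K.~Nishiyama and P.~Trapa (\cite{CNT}). We know of no earlier formula for the size of a general fiber.

\subsection{Main results}\label{ssec:main}
Let $G$ be $\RU(p,q)$, $\SO(p,q)$ or $\Sp_{2n}(\BR)$, and let $N$ be the dimension of its natural representation, with $N\ge3$ in the orthogonal case. An Adams--Johnson packet has a \emph{type}, which records the block sizes of a Levi subgroup. In the unitary case it is a decomposition $N=n_1+\cdots+n_r$. In the other cases it is a decomposition $N=n_0+2(n_1+\cdots+n_r)$ with $n_0\geq0$. Let $\mu$ be the transpose of the partition with parts
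\[
(n_1,\dots,n_r),\quad\text{respectively}\quad (n_0,n_1,n_1,\dots,n_r,n_r).
\]
Discrete series correspond to $\mu=(N)$.

Real nilpotent orbits are labelled by signed Young diagrams, whose rows are alternating words in $+$ and $-$. For $\SO(p,q)$ we do not distinguish orbits that are conjugate under $\mathrm{O}(p,q)$. Let $S$ be the diagram of an orbit of $G$, with rows of lengths $\ell_1\ge\cdots\ge\ell_k>0$. Rows of equal length may be listed in any order. Put
\begin{align*}
P_i&:=(\mu_1-\ell_1)+\cdots+(\mu_i-\ell_i),\\
h_i&:=\text{the number of occurrences of row $i+1$ as a consecutive subword of row $i$},
\end{align*}
with $P_0=0$ and $h_k=0$. For $t=\pm1$, define integers $c_t(h,P)$ by
\begin{equation}\label{eq:c}
\sum_{P\in\BZ}c_t(h,P)\,x^P=\prod_{a=0}^{h-1}\frac1{1-t^ax}.
\end{equation}
Thus $c_t(h,P)=0$ for $P<0$, and $c_t(0,P)=0$ for $P\neq0$. For $h\geq1$ and $P\ge0$ we have
\[
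c_1(h,P)=\binom{P+h-1}{P},\qquad
c_{-1}(h,P)=\begin{cases}0,&P\text{ odd and }h\text{ even},\\[2pt]
\dbinom{\lfloor P/2\rfloor+\lceil h/2\rceil-1}{\lfloor P/2\rfloor},&\text{otherwise.}\end{cases}
\]
Throughout, $t=1$ for unitary groups and $t=-1$ for orthogonal and symplectic groups. The following theorem solves Problem \ref{prob} for these groups.

\begin{thm}[Counting Formula]\label{thm:main}
In an Adams--Johnson packet of $G$ with partition $\mu$, the number of members whose wavefront set has diagram $S$ is
\[
\prod_{i=1}^k c_t(h_i,P_i).
\]
\end{thm}

In particular, the number does not depend on the order of $n_1,\dots,n_r$, although the wavefront set of an individual member does.

\begin{cor}[Occurrence]\label{cor:occur}
The diagram $S$ occurs in the packet if and only if the following conditions hold.
\begin{enumerate}
\item $P_i\ge0$ for all $i$, that is, $\mu$ dominates the shape of $S$.
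\item $P_i=0$ whenever rows $i$ and $i+1$ have equal lengths and opposite signs.
\item If $G$ is orthogonal or symplectic, $h_i$ is odd whenever $P_i$ is odd.
\end{enumerate}
\end{cor}

\begin{cor}[Multiplicity One]\label{cor:top}
Let $\mu^{\max}$ be the largest Jordan type in the complexified Lie algebra of $G$ that is dominated by $\mu$. Each diagram of shape $\mu^{\max}$ occurs at most once in the packet. For unitary groups it occurs exactly once.
\end{cor}

For a discrete $L$-parameter $\varphi$, \cite[Theorem 6.1]{JLLMZ} identifies the wavefront set of $\pi(\varphi,\chi)$ with the maximal arithmetic wavefront orbit of $(\varphi,\chi)$ defined in \cite{JLZ}. Hence Theorem \ref{thm:main} with $\mu=(N)$ also counts the characters $\chi$ of the component group that have a prescribed arithmetic orbit.

In rank $n$, the Vogan packet of a discrete parameter has $2^n$ members. We determine the size of a typical one. Write $\mathrm{Dim}$ for the Gelfand--Kirillov dimension and $\Delta^+$ for the set of positive roots.

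\begin{thm}[Typical Size]\label{thm:typical}
Let $\pi$ be a uniformly random member of a discrete Vogan packet in rank $n$, and let $\ell_1\ge\ell_2\ge\cdots$ be the row lengths of its diagram. Then, with absolute implied constants,
\[
\BE\Big|\ell_i-\frac N{i(i+1)}\Big|=O(i+\sqrt n),\qquad
\BE\Big|\mathrm{Dim}\,\pi-\Big(|\Delta^+|-\frac12n\log n\Big)\Big|=O(n).
\]
\end{thm}

We do not treat Arthur packets with singular infinitesimal character, nor the groups $\Sp(p,q)$ and $\SO^*(2n)$.

\medskip

We outline the proof of Theorem \ref{thm:main}. The diagram of a member is built by adding the blocks of the Levi subgroup one at a time. It therefore suffices to show that the product satisfies the recursion obtained by removing the last block. We regard the product as a coefficient of a formal series, and the recursion becomes a polynomial identity (Lemma \ref{lem:id}). That identity has extra terms, in which the rows are not in decreasing order. For unitary groups these terms vanish. For orthogonal and symplectic groups some survive, and they account exactly for the pairs of rows that change parity during the induction step.

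Several ideas have precedents in combinatorics. The product resembles the fermionic formula of A.~Kirillov and N.~Reshetikhin (\cite{KR88}), with the $P_i$ in the role of vacancy numbers. The passage from $t=1$ to $t=-1$ is an instance of J.~Stembridge's $q=-1$ phenomenon (\cite{St94}). The profile $1/(i(i+1))$ is the counterpart of a theorem of L.~Levine, H.~Lyu and J.~Pike on the box-ball system (\cite[Theorem 1]{LLP}). Our proofs do not depend on these results.

\medskip

Section \ref{sec:WF} describes the packets and the diagrams of their members. Section \ref{sec:GS} introduces the formal series, and Section \ref{sec:Rec} establishes the recursion and gives examples. Theorem \ref{thm:typical} is proved in Section \ref{sec:Typ}. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:PF}.

\section{Wavefront Sets of Cohomological Representations}\label{sec:WF}

\subsection{Signed Young diagrams}\label{ssec:SYD}
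The Cartan involution gives a grading $V=V^+\oplus V^-$ of the complex natural representation. Let $K$ be the subgroup of the complexified group that preserves the grading, and let $\Fp\subset\Fg$ be the space of operators that exchange $V^+$ and $V^-$. The \emph{signature} of a graded space is the pair of dimensions of its two parts.

In the orthogonal case put $\ep^*=\ep$, and in the symplectic case put $\ep^*=-\ep$. The form then pairs $V^\ep$ with $V^{\ep^*}$. Accordingly $(p,q)^*=(p,q)$, respectively $(q,p)$.

A nilpotent $e\in\Fp$ has a homogeneous Jordan basis. We record a chain $w,ew,\dots,e^{\ell-1}w$ by writing its signs from right to left. The resulting \emph{row} $(\ell,\ep)$ has length $\ell$, last sign $\ep$ and first sign $(-1)^{\ell-1}\ep$. The multiset of rows is the \emph{diagram} of $e$. We label real orbits by the diagrams of their Kostant--Sekiguchi correspondents; see \cite[Chapter 9]{CM}.

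In the orthogonal and symplectic cases, call a row \emph{good} if its first sign is $\ep^*$, and \emph{bad} otherwise. Good rows have odd length in the orthogonal case and even length in the symplectic case. A \emph{couple} is a pair of bad rows $(\ell,+)$, $(\ell,-)$. The diagrams that occur are the unions of good rows and couples, which we call \emph{pieces}.

The space $V$ is an orthogonal sum of subspaces, one for each piece. A good row is spanned by one chain, with generator $w=w'$. A couple is spanned by two isotropic chains, with generators $w,w'$. Using a normal $\mathfrak{sl}_2$-triple, we may choose the generators so that
\begin{equation}\label{eq:normal}
\langle e^aw,w'\rangle\neq0\iff a=\ell-1.
\end{equation}

\subsection{Adams--Johnson packets}
The $\theta$-stable parabolic subalgebras $\Fq$ of a given type are the stabilizers of graded flags. In the unitary case the successive quotients of the flag have signatures $b_1,\dots,b_r$. In the other cases the flag is self-dual, and the signatures are
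\[
b_r^*,\dots,b_1^*,b_0,b_1,\dots,b_r,\qquad b_0^*=b_0.
\]
Here $b_j=(p_j,q_j)$ and $|b_j|:=p_j+q_j=n_j$. We call $\mathbf b=(b_j)$ a \emph{pattern}.

Fix a complex conjugacy class of parabolic subalgebras of this type. By Witt's theorem, the $K$-conjugacy classes of its $\theta$-stable members correspond to the patterns whose total signature is that of $V$. (For $\SO(p,q)$ with $n_0=0$, a pattern gives two $K$-orbits of flags, one in each of the two complex classes.)

Fix also a regular integral infinitesimal character and a compatible $\lambda$. The packet consists of the pairwise inequivalent modules $\pi_{\mathbf b}=A_\Fq(\lambda)$, one for each such pattern (\cite{VZ84,AJ87}). We use the same definition for $\SO(p,q)$ with $pq$ odd.

The associated variety of $A_\Fq(\lambda)$ is $K\cdot(\Fu\cap\Fp)$, where $\Fu$ is the nilradical of $\Fq$ (\cite{Tr05}, \cite[Proposition 8.2]{O15}). Some conventions replace $\Fq$ by its opposite here. This at most reverses the order of $n_1,\dots,n_r$, and so does not affect our statements. By \cite{SV00}, the diagram $S(\mathbf b)$ of the wavefront set of $\pi_{\mathbf b}$ is the diagram of a generic element of $\Fu\cap\Fp$.

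A diagram determines the signature of $V$. We may therefore count patterns of all signatures at once.

\subsection{Adding a block}
The rules in this subsection are due to Yamamoto and Trapa (\cite{Y97,Tr05}). We include proofs in the form that we need.

Pad every diagram with infinitely many empty rows $(0,+)$ and $(0,-)$. For $b=(p,q)$, form $S*b$ by attaching $+$ to the right end of the $p$ longest rows that end in $-$, and $-$ to the right end of the $q$ longest rows that end in $+$. Define $b*S$ in the same way at the left ends.

For a graded flag $0=F_0\subset\cdots\subset F_s$ whose quotients have signatures $a_1,\dots,a_s$, let $D(a_1,\dots,a_s)$ be the diagram of a generic operator $e$ that exchanges the two graded parts and satisfies $eF_j\subset F_{j-1}$. In the unitary case, $S(\mathbf b)=D(b_1,\dots,b_r)$.

\begin{lem}\label{lem:GL}
$D(a_1,\dots,a_s)=D(a_1,\dots,a_{s-1})*a_s=a_1*D(a_2,\dots,a_s)$.
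\end{lem}

\begin{proof}
Put $W=F_{s-1}$. The restriction $e'=e|_W$ is generic. Let $C$ be a graded complement of $W$. Changing $C$ shows that the conjugacy class of $e$ depends only on $e'$ and on the induced map $C\to W/e'W$.

The generators of the chains of $e'$ form a basis of $W/e'W$. This space is filtered by the images of the kernels of the powers of $e'$, and the graded automorphisms of $(W,e')$ induce all graded automorphisms of the filtration. So a generic map is equivalent to the one that, for each sign, sends basis vectors of $C$ to the generators of the longest chains, and sends any remaining basis vectors to $0$. This gives the first equality. The second follows by transposing $e$.
\end{proof}

Now let $G$ be orthogonal or symplectic. The empty rows are grouped into couples in the orthogonal case, and they are good in the symplectic case. A good row ending in $-\ep$ \emph{accepts} the sign $\ep$, and a couple accepts both signs.

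Given a diagram $S$ and $b=(p,q)$, list the pieces of $S$ by decreasing length. Give $+$ to the first $p$ pieces that accept $+$, and give $-$ to the first $q$ pieces that accept $-$. Define $S\circledast b$ by the following changes.
\begin{itemize}
\item A good row of length $\ell$ that receives $\ep$ becomes $(\ell+2,\ep)$.
\item A couple of length $\ell$ that receives both signs becomes a couple of length $\ell+2$.
\item A couple of length $\ell$ that receives only $\ep$ becomes two good rows $(\ell+1,\ep)$.
\end{itemize}

\begin{lem}\label{lem:sym}
Let $\mathbf b'$ be the pattern $\mathbf b$ with $b_r$ removed. Then
\[
S(\mathbf b)=D(b_r^*,\dots,b_0,\dots,b_r)=S(\mathbf b')\circledast b_r.
\]
For $r=0$, the diagram $S(\mathbf b)=D(b_0)$ consists of rows of length one.
\end{lem}

\begin{proof}
We argue by induction on $r$. Put $S'=S(\mathbf b')$ and $b=b_r$. By Lemma \ref{lem:GL}, the middle term is $b^**(S'*b)$.

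We first show that this equals $S'\circledast b$. The right step extends the row ending in $-\ep$ in each piece that receives $\ep$. The rows that can take $\ep^*$ on the left are the good rows ending in $-\ep$ and, in each couple, the row ending in $\ep$. There is one such row in each piece that accepts $\ep$.

Compare a piece $X$ that receives $\ep$ with a later piece $Y$ that accepts $\ep$ but does not receive it. After the right step, the row in question is at least as long in $X$ as in $Y$. This is clear if $X$ was longer. If they are good rows of equal length, only $X$ has grown. If they are couples of equal length, the row in question grows exactly when the couple receives $-\ep$, and $X$ precedes $Y$. So the left step can be made on exactly the pieces that receive $\ep$. The result is $S'\circledast b$.

The operators with diagram $D(b_r^*,\dots,b_r)$ form an open set, among those that lower the flag. It remains to find one in $\Fu\cap\Fp$. Write $V=E\oplus W\oplus E'$, where $E$ is the first step of the flag, $E'$ is a graded isotropic subspace dual to $E$, and $W=(E\oplus E')^\perp$. Choose $e'$ on $W$ generic for $\mathbf b'$, with generators as in \eqref{eq:normal}.

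Index a homogeneous basis $\{v\}$ of $E'$ by the signs that were given out, and let $\{v^\vee\}\subset E$ satisfy $\langle v^\vee,v'\rangle=\delta_{vv'}$. If $v$ has sign $\ep$ and was given to a nonempty piece, let $w_v$ be the generator of sign $-\ep$ in that piece. Put
\[
ev=w_v,\qquad ex=e'x-\sum_v\langle x,w_v\rangle v^\vee\quad(x\in W),\qquad eE=0.
\]
For an empty good row put $ev=v^\vee$. For an empty couple that receives both signs put $ev_+=v_-^\vee$ and $ev_-=-v_+^\vee$. For an empty couple that receives one sign put $ev=0$. Then $e\in\Fu\cap\Fp$, and by \eqref{eq:normal} its chains are those prescribed by $S'\circledast b$.
\end{proof}

\section{Generating Series}\label{sec:GS}

\subsection{Sequences of rows}
We extend the product in Theorem \ref{thm:main} to arbitrary sequences $T=((\ell_i,\ep_i))_{i=1}^k$ with $\ell_i\in\BZ$. Let $\delta_i\in\{0,1,2\}$ be the number of ends, first and last, at which the signs of rows $i$ and $i+1$ differ. Put
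\begin{equation}\label{eq:h}
h_i(T):=\tfrac12(\ell_i-\ell_{i+1}-\delta_i)+1\qquad(1\le i<k).
\end{equation}
For $\ell_i\ge\ell_{i+1}>0$ this is the number of occurrences defined in Section \ref{ssec:main}.

Define $(x)_h$ for all $h\in\BZ$ by $(x)_0=1$ and $(x)_{h+1}=(1-t^hx)(x)_h$. Extend \eqref{eq:c} by $\sum_Pc_t(h,P)x^P=(x)_h^{-1}$. For every $h$ we have $c_t(h,0)=1$, and $c_t(h,P)=0$ for $P<0$. For $t=-1$ we have $(x)_{-1}^{-1}=1+x$.

Let $\mu\in\BZ^k$ satisfy $\sum\mu_i=\sum\ell_i$, and define $P_i$ as before, so that $P_0=P_k=0$. Put
\[
f(T,\mu):=\prod_{i<k}c_t(h_i(T),P_i).
\]
This is the coefficient of $z^\mu$ in
\[
\Phi_T:=z_1^{\ell_1}\cdots z_k^{\ell_k}\prod_{i<k}(z_i/z_{i+1})_{h_i(T)}^{-1},
\]
expanded in non-negative powers of the $z_i/z_{i+1}$. A partition with fewer than $k$ parts is padded with zeros. For a partition with more than $k$ parts we put $f(T,\mu)=0$. With these conventions, $f(S,\mu)$ is the product in Theorem \ref{thm:main}.

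Call $T$ \emph{sorted} if $\ell_1\ge\cdots\ge\ell_k$. A \emph{level} of a sorted sequence is a maximal interval of indices on which $\ell_i$ is constant. It is \emph{mixed} if both signs $\ep_i$ occur in it.

\begin{lem}\label{lem:zero}
Let $\mu$ be a partition with $f(T,\mu)\ne0$.
\begin{enumerate}
\item If $1\le i<k$ and $P_i=0$, then $\ell_i\ge\ell_{i+1}$. If moreover $\ell_i=\ell_{i+1}$, then $P_{i-1}=P_{i+1}=0$.
\item $\ell_k\ge0$.
\item If $T$ is sorted and $[\alpha,\beta]$ is a level that is mixed or consists of empty rows, then $P_{\alpha-1}=\cdots=P_\beta=0$.
\end{enumerate}
Consequently, for sorted $T$ and any partition $\mu$, the number $f(T,\mu)$ is unchanged by reordering a level or deleting empty rows.
\end{lem}

\begin{proof}
All $P_j$ are non-negative. If $P_i=0$, then
\[
\ell_i=\mu_i+P_{i-1}\ge\mu_{i+1}-P_{i+1}=\ell_{i+1},
\]
which gives (1). Similarly $\ell_k=\mu_k+P_{k-1}\geq0$.

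A mixed level contains an index $i<\beta$ with $h_i=0$. This forces $P_i=0$, and (1) propagates the vanishing from $\alpha-1$ to $\beta$. On a level of empty rows, $P_i=-\sum_{j>i}\mu_j\le0$ for $i\ge\alpha-1$. This proves (3).

Reordering a level or deleting empty rows only affects factors with $P_i=0$, whenever either of the two values of $f$ is nonzero. These factors equal $1$.
\end{proof}

\subsection{A polynomial identity}
Fix signs $\ep_1,\dots,\ep_k$ and variables $y_1,\dots,y_k$. Call $R\subset\{1,\dots,k\}$ \emph{admissible} if
\[
i<j,\quad i\notin R,\quad j\in R\quad\Longrightarrow\quad\ep_i=\ep_j.
\]
Let $\partial R$ be the set of $i<k$ with $i\in R$, $i+1\notin R$ and $\ep_i=\ep_{i+1}$. Put
\[
w(R):=\prod_{i\in R}y_i\prod_{i\in\partial R}\Big(1-\frac{y_{i+1}}{y_i}\Big).
\]

\begin{lem}\label{lem:id}
For $0\le m\le k$, the sum of $w(R)$ over the admissible sets with $m$ elements is $y_1\cdots y_m$.
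\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $A=\sum_R\xi^{|R|}w(R)$, and let $B$ be the part of this sum with $1\notin R$. Define $A'$ and $B'$ in the same way for the indices $2,\dots,k$. It suffices to show that $A=1+\xi y_1A'$.

Let $s$ be maximal with $\ep_1=\cdots=\ep_s$. The admissible sets not containing $1$ are exactly the subsets of $\{2,\dots,s\}$. The induction hypothesis for the constant sequence $\ep_2,\dots,\ep_s$ gives
\[
B=\sum_{m=0}^{s-1}\xi^my_2\cdots y_{m+1}.
\]
The same formula applies to $B'$. Hence $B=1$ if $s=1$, and $B=1+\xi y_2B'$ if $s\ge2$.

The admissible sets containing $1$ are obtained by adjoining $1$ to the admissible subsets of $\{2,\dots,k\}$. They contribute $\xi y_1A'$ if $s=1$, and $\xi y_1A'-\xi y_2B'$ if $s\ge2$. Adding $B$ gives the claim.
\end{proof}

\section{Removing a Block}\label{sec:Rec}

In this section $S=((\ell_i,\ep_i))_{i=1}^k$ is a diagram without empty rows, listed in a fixed sorted order. We fix $m\geq1$ and a partition $\mu'$.

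\subsection{Unitary groups}

\begin{prop}\label{prop:U}
Let $t=1$ and $\mu=\mu'+(1^m)$, with $|\mu|$ equal to the number of boxes of $S$. Then
\[
f(S,\mu)=\sum f(S',\mu'),
\]
where the sum runs over the pairs $(S',b)$ with $|b|=m$ and $S'*b=S$.
\end{prop}

\begin{proof}
If $\mu$ has more than $k$ parts, both sides vanish, because any such pair has $m\le k$ and $S'$ has at most $k$ nonempty rows. So assume $\mu\in\BZ^k$.

For $R\subset\{1,\dots,k\}$, let $S_R$ be the sequence obtained by replacing row $i$ with $(\ell_i-1,-\ep_i)$ for each $i\in R$. Suppose that $R$ is admissible. By \eqref{eq:h}, the number $h_i$ drops by one if $i\in\partial R$ and is unchanged otherwise. Hence $\Phi_{S_R}=w(R)\Phi_S$ with $y_i=z_i^{-1}$, and Lemma \ref{lem:id} gives
\begin{equation}\label{eq:U}
f(S,\mu)=\sum_{R\text{ admissible},\ |R|=m}f(S_R,\mu').
\end{equation}

If $S_R$ is not sorted, there is an $i\in R$ with $i+1\notin R$ and $\ell_i=\ell_{i+1}$. Then $h_i(S_R)=0$, whether or not $\ep_i=\ep_{i+1}$. A nonzero term would have $P_i=0$, contradicting Lemma \ref{lem:zero}(1). So only sorted $S_R$ contribute.

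On the other hand, a pair $(S',b)$ is the same as a choice $R$ of the $m$ extended rows of $S$, up to permutations of identical rows. The definition of $*$ imposes the condition
\begin{equation}\label{eq:greedy}
i\notin R,\quad j\in R,\quad\ell_i\ge\ell_j\quad\Longrightarrow\quad\ep_i=\ep_j.
\end{equation}
Such an $R$ contains all or none of each mixed level. So it has a unique representative that meets every level in a final segment, that is, for which $S_R$ is sorted. When $S_R$ is sorted, \eqref{eq:greedy} is equivalent to admissibility. Thus \eqref{eq:U} is the required formula.
\end{proof}

\subsection{Orthogonal and symplectic groups}
A \emph{marking} of $S$ is a sequence $d\in\{0,1,2\}^k$ with $\sum d_i=2m$ that satisfies the following conditions.
\begin{enumerate}
\item[(a)] The numbers $\ell_i-d_i$ are non-negative and weakly decreasing, and each level contains an even number of marks $1$.
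\item[(b)] If $i<j$, $d_i\le1$ and $d_j\ge1$, then rows $i$ and $j$ are good and $\ep_i=\ep_j$.
\end{enumerate}
The marks $1$ then split uniquely into consecutive pairs of identical good rows. Form $S^d$ by replacing each such pair of length $\ell$ with a couple of length $\ell-1$, and each row of mark $2$ with $(\ell_i-2,-\ep_i)$.

\begin{lem}\label{lem:mark}
The pairs $(S',b)$ with $|b|=m$ and $S'\circledast b=S$ are in bijection with the markings $d$, in such a way that $S'=S^d$.
\end{lem}

\begin{proof}
Consider any way of obtaining $S$ by giving $m$ signs to pieces that accept them. Mark each row of $S$ by the increase $d_i$ in its length. The marked rows determine $(S',b)$. The distribution follows the rule for $\circledast$ exactly when two conditions hold:
\begin{itemize}
\item no piece that accepts $\ep$ without receiving it is longer than a piece that receives $\ep$;
\item there are no two couples of equal length of which one receives only $+$ and the other only $-$.
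\end{itemize}

A row with $d_i\le1$ comes from a piece that accepts $-\ep_i$ without receiving it. A row with $d_j\ge1$ comes from a piece that receives $\ep_j$. If the row of $S$ is bad, these statements hold for both signs. Say that $(i,j)$ \emph{clashes} if $d_i\le1\le d_j$ and the two rows are not both good with the same last sign. The two conditions forbid a clash with $\ell_i-d_i>\ell_j-d_j$, and a clash with $d_i=d_j=1$ and $\ell_i=\ell_j$. Equivalently:
\begin{enumerate}
\item[(i)] there is no clash with $\ell_i\ge\ell_j$;
\item[(ii)] there are no $i,j$ with $d_i=0$, $d_j=2$ and $\ell_j=\ell_i+1$.
\end{enumerate}
In (ii) one of the two rows is bad, so the clash is automatic.

By (i), each mixed level is marked constantly by $0$ or by $2$. Permuting identical rows, we can therefore make $d$ weakly increasing on each level, and the resulting sequence is unique. For this sequence, (ii) says that $\ell_i-d_i$ is weakly decreasing, and (i) is condition (b).
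\end{proof}

\begin{prop}\label{prop:OS}
Let $t=-1$ and $\mu=\mu'+(2^m)$, with $|\mu|$ equal to the number of boxes of $S$. Then
\[
f(S,\mu)=\sum_{d}f(S^d,\mu'),
\]
where $d$ runs over the markings of $S$.
\end{prop}

\begin{proof}
As before, we may assume $\mu\in\BZ^k$. We write $P_i$ for the partial sums attached to $(S,\mu)$, and $P_i'$ for those attached to a shortened sequence and $\mu'$.

\medskip\noindent
(i) \emph{The bad levels.}
Let $[\alpha,\beta]$ be a level of bad rows. It is mixed. By (b), every marking satisfies either
\begin{equation}\label{eq:alt}
d_1=\cdots=d_\beta=2\quad\text{or}\quad d_\alpha=\cdots=d_k=0.
\end{equation}
The first case forces $m\ge\beta$, and the second forces $m\le\alpha-1$. In both cases $d_1+\cdots+d_i=2\min(i,m)$ for $\alpha-1\le i\le\beta$, so $P_i'=P_i$ in this range.

In $S^d$, the rows $\alpha,\dots,\beta$ lie in a level that is mixed or empty. If some $P_i$ with $\alpha-1\le i\le\beta$ is nonzero, both sides therefore vanish by Lemma \ref{lem:zero}(3).

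So assume that these $P_i$ vanish for every bad level. Then $\mu$ is constant on each bad level. Since $\mu_m\geq\mu_{m+1}+2$, each bad level lies entirely in $[1,m]$ or entirely in $[m+1,k]$.

Let $u$ be the last bad index that is at most $m$, or $0$ if there is none. Let $v+1$ be the first bad index greater than $m$, or $k+1$ if there is none. Then $u\le m\le v$, the rows $u+1,\dots,v$ are good, and $P_u=P_v=0$. By \eqref{eq:alt}, every marking equals $2$ on $[1,u]$ and $0$ on $[v+1,k]$.

\medskip\noindent
(ii) \emph{The formal recursion.}
Let $R$ be a subset of $[u+1,v]$ with $m-u$ elements that is admissible for $\ep_{u+1},\dots,\ep_v$. Form $T_R$ from $S$ by replacing row $i$ with $(\ell_i-2,-\ep_i)$ for each $i\in[1,u]\cup R$.

For $T_R$ we have $P_u'=P_v'=0$. The factors of $f(T_R,\mu')$ with $i<u$ or $i>v$ equal those of $f(S,\mu)$. For $u<i<v$, formula \eqref{eq:h} shows that $h_i$ drops by two if $i\in\partial R$ and is unchanged otherwise. Moreover $(x)_h=(1-x^2)(x)_{h-2}$. We may thus apply Lemma \ref{lem:id} to the rows $u+1,\dots,v$ with $y_i=z_i^{-2}$, and we obtain
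\begin{equation}\label{eq:OS}
f(S,\mu)=\sum_Rf(T_R,\mu').
\end{equation}

\medskip\noindent
(iii) \emph{Matching the terms.}
Suppose that $f(T_R,\mu')\ne0$. Call $i$ an \emph{inversion} if row $i$ of $T_R$ is shorter than row $i+1$. By Lemma \ref{lem:zero}(1), an inversion has $P_i'\neq0$. It therefore satisfies $u<i<v$, $i\in R$, $i+1\notin R$ and $\ell_i=\ell_{i+1}=:\ell$.

If $\ep_i\ne\ep_{i+1}$, then $h_i(T_R)=0$, which forces $P_i'=0$. So $\ep_i=\ep_{i+1}$ and $h_i(T_R)=-1$. Since $(x)_{-1}^{-1}=1+x$, we get $P_i'=1$. Now
\[
\ell-1-P_{i-1}'=\mu_i'\ge\mu_{i+1}'=\ell-1+P_{i+1}',
\]
so $P_{i-1}'=P_{i+1}'=0$.

Replace rows $i$ and $i+1$ of $T_R$ with a couple of length $\ell-1$. This changes $P_i'$ to $0$ and leaves the other partial sums unchanged. The factors at $i-1$, $i$ and $i+1$ equal $1$ both before and after the change. So the value of $f$ is preserved.

The pairs $\{i,i+1\}$ attached to different inversions are disjoint, so we can make this replacement at all of them. By Lemma \ref{lem:zero}(1) and (2), the resulting sequence is sorted and has non-negative lengths. It is $S^d$, where $d$ equals $1$ on these pairs, $2$ on the rest of $[1,u]\cup R$, and $0$ elsewhere. Each pair consists of an element of $R$ followed by an element outside $R$ with the same sign. Hence admissibility of $R$ is equivalent to (b), and $d$ is a marking.

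Conversely, let $d$ be a marking with $f(S^d,\mu')\neq0$. Let $R\subset[u+1,v]$ consist of the indices with mark $2$ and the first index of each pair of marks $1$. It is admissible, by the equivalence just noted, and the inversions of $T_R$ are exactly the first indices of the pairs.

For each pair $\{i,i+1\}$, Lemma \ref{lem:zero}(3) gives $P_{i-1}'=P_i'=P_{i+1}'=0$ for $S^d$. Reversing the replacement therefore gives $f(T_R,\mu')=f(S^d,\mu')$. The two constructions are inverse to each other on nonzero terms, and the proposition follows from \eqref{eq:OS}.
\end{proof}

\subsection{Examples}

\subsubsection{Unitary groups}
Take the discrete series of $\RU(5,3)$, so that $\mu=(8)$. Let $S$ have the rows $({+}{-}{+}{-}{+})$, $({-}{+})$ and $({+})$. Then $(P_1,P_2)=(3,1)$ and $(h_1,h_2)=(2,1)$, so the formula gives $\binom43\binom11=4$. The four patterns are
\[
{+}{-}{-}{+}{+}{+}{-}{+},\qquad {+}{-}{-}{+}{+}{-}{+}{+},\qquad {+}{-}{-}{+}{-}{+}{+}{+},\qquad {+}{-}{+}{-}{-}{+}{+}{+}.
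\]

\subsubsection{Symplectic groups}
For the $16$ discrete series in a packet of $\Sp_8(\BR)$, the formula gives the following totals.
\[
\begin{array}{c|ccccc}
\text{shape}&(8)&(6,2)&(4,4)&(4,2,2)&(2,2,2,2)\\\hline
\text{members}&2&6&2&4&2
\end{array}
\]
The four diagrams of shape $(6,2)$ have $P_1=2$. The two with $h_1=3$ occur twice each, and the two with $h_1=2$ occur once each.

For $\Sp_4(\BR)$ with $(n_0,n_1)=(2,1)$, we have $\mu=(3,1)$ and $\mu^{\max}=(2,2)$. The diagram with rows $({+}{-})$ and $({-}{+})$ does not occur. So the last assertion of Corollary \ref{cor:top} does not extend to symplectic groups.

\section{The Size of a Typical Discrete Series}\label{sec:Typ}

In this section we prove Theorem \ref{thm:typical}. Here $n_1=\cdots=n_r=1$, and a uniformly random member of the Vogan packet corresponds to a uniformly random word $w\in\{\pm\}^n$. For odd orthogonal groups, the sign $b_0$ is fixed by the pure inner class.

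Put $x=w$ in the unitary case. In the other cases put $x=w^*b_0w$, where $w^*=w_n^*\cdots w_1^*$ and $b_0$ is omitted if $n_0=0$. By Lemmas \ref{lem:GL} and \ref{lem:sym}, the diagram is built by reading $x$ from left to right and attaching each letter to a longest row that can take it.

List the rows in order of creation and always use the first row that can take the letter. By induction, the list stays sorted and rows of equal length stay identical, so this is the correct rule. Since $\mu=(N)$, the number $P_i$ counts the letters placed below the first $i$ rows.

\subsection{A walk in a strip}
For a word $x$ and $a\in\{0,\dots,i\}$, consider the walk on $\{0,\dots,i\}$ that starts at $a$, moves up on $+$ and down on $-$, and stays in place when a step would leave the interval. Let $B_i(x,a)$ be the number of such blocked steps.

\begin{lem}\label{lem:walk}
We have $|B_i(x,a)-B_i(x,a')|\le|a-a'|$. Moreover $P_i=B_i(x,a)$ for some $a$ depending on $x$.
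\end{lem}

\begin{proof}
The distance between two walks never increases, and it drops by one whenever exactly one of them is blocked. This proves the first assertion.

While one of the first $i$ rows is empty, assign to it the last sign opposite to the first letter it will receive, or any sign if it receives none. The number of the first $i$ rows with last sign $+$ then follows the walk. A letter is placed below these rows exactly when the step is blocked.
\end{proof}

\subsection{Proof of Theorem \ref{thm:typical}}
The uniform distribution on $\{0,\dots,i\}$ is stationary for the walk driven by $w$. Under it, each step is blocked with probability $1/(i+1)$. By Lemma \ref{lem:walk},
\[
\Big|\BE B_i(w,0)-\frac n{i+1}\Big|\le i.
\]
The same lemma shows that changing one letter of $w$ changes $B_i(w,0)$ by at most $3$. Its variance is therefore $O(n)$ by the Efron--Stein inequality.

The word $w^*$ is also uniform, and in the orthogonal and symplectic cases $P_i=B_i(w^*,0)+B_i(w,0)+O(i)$. In all cases we obtain
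\begin{equation}\label{eq:L2}
\Big\|P_i-\frac N{i+1}\Big\|_2=O(i+\sqrt n)\qquad(i\ge1).
\end{equation}
Since $\ell_1=N-P_1$ and $\ell_i=P_{i-1}-P_i$ for $i\geq2$, the first assertion follows.

Put $I=\lfloor\sqrt n\rfloor$. Summing \eqref{eq:L2} gives
\[
\Big\|\sum_{i\le I}P_i-\frac N2\log n\Big\|_2=O(n).
\]
For the remaining terms, let $\rho$ be the difference between the largest and smallest partial sums of $x$, including the empty sum. A walk on $\{0,\dots,\rho\}$ with a suitable starting point is never blocked. So $P_\rho\le\rho$ by Lemma \ref{lem:walk}, and the number $k$ of rows is at most $2\rho$. Doob's inequality gives $\|k\|_2=O(\sqrt n)$. Since $P_i$ is decreasing for $i\geq1$,
\[
\BE\sum_{i>I}P_i\le\BE(kP_I)\le\|k\|_2\|P_I\|_2=O(n).
\]

Finally, $\mathrm{Dim}\,\pi$ is half the dimension of the complex orbit with Jordan type $(\ell_i)$. The centralizer of this orbit in $\mathfrak{gl}_N$ has dimension
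\[
\sum_i(2i-1)\ell_i=N+2\sum_{i\ge1}P_i.
\]
In the orthogonal and symplectic Lie algebras, the centralizer has half of this dimension, up to $O(N)$ (\cite[Section 6.1]{CM}). Hence $|\Delta^+|-\mathrm{Dim}\,\pi$ equals $\sum_iP_i$ in the unitary case, where $N=n$. It equals $\frac12\sum_iP_i+O(n)$ in the other cases, where $N=2n+O(1)$. The second assertion follows. \qed

\section{Proof of the Main Theorem}\label{sec:PF}

By Section \ref{sec:WF}, Theorem \ref{thm:main} is equivalent to the following statement.

\begin{thm}
Fix a type with partition $\mu$, and let $S$ be the diagram of a nilpotent orbit with $N$ boxes. The number of patterns $\mathbf b$ of this type with $S(\mathbf b)=S$ is $f(S,\mu)$.
\end{thm}

\begin{proof}
We use induction on $r$. For $r=0$ the unitary case is empty. In the other cases $\mu=(1^{n_0})$, so $f(S,\mu)$ is $1$ if all rows have length one and is $0$ otherwise. This agrees with the number of choices of $b_0$.

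Let $r\ge1$ and $m=n_r$. Let $\mu'$ be the partition attached to the type with $n_r$ removed. Then $\mu=\mu'+(1^m)$ in the unitary case, and $\mu=\mu'+(2^m)$ otherwise.

By Lemmas \ref{lem:GL} and \ref{lem:sym} and the induction hypothesis, the number of patterns is $\sum f(S',\mu')$. The sum runs over the pairs $(S',b_r)$ with $|b_r|=m$ and $S'*b_r=S$, respectively $S'\circledast b_r=S$. It equals $f(S,\mu)$, by Proposition \ref{prop:U} in the unitary case, and by Lemma \ref{lem:mark} and Proposition \ref{prop:OS} in the other cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:occur}]
For $i<k$, we have $h_i=0$ exactly when rows $i$ and $i+1$ have equal lengths and opposite signs. Also $P_k\le0$. The three conditions are therefore the conditions for all the factors $c_t(h_i,P_i)$ to be nonzero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
In the unitary case $\mu^{\max}=\mu$, and all $P_i$ vanish.

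In the other cases, the first $n_0$ parts of $\mu$ are odd and the rest are even. Group the parts of bad parity into consecutive pairs, appending a zero if necessary. Replace each unequal pair $(a,a')$ with $(a-1,a'+1)$. The result is a Jordan type in $\Fg$ that is dominated by $\mu$ and has all $P_i\le1$. It is dominated by $\mu^{\max}$, so $P_i\in\{0,1\}$ for $\mu^{\max}$ as well. Since $c_{-1}(h,0)=1$ and $c_{-1}(h,1)\in\{0,1\}$, the product is at most $1$.
\end{proof}

\begin{thebibliography}{JLLMZ}

\bibitem[AIMV]{AIMV} J. Adams, A. Ionov, L. Mason-Brown and D. Vogan, \emph{The unitarity of Arthur packets for real reductive groups}, arXiv:2606.01609.

\bibitem[AJ87]{AJ87} J. Adams and J. Johnson, \emph{Endoscopic groups and packets of non-tempered representations}, Compositio Math. 64 (1987), 271--309.

\bibitem[AMR18]{AMR18} N. Arancibia, C. M\oe glin and D. Renard, \emph{Paquets d'Arthur des groupes classiques et unitaires}, Ann. Fac. Sci. Toulouse Math. 27 (2018), 1023--1105.

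\bibitem[BV80]{BV80} D. Barbasch and D. Vogan, \emph{The local structure of characters}, J. Funct. Anal. 37 (1980), 27--55.

\bibitem[BZ08]{BZ08} L. Barchini and R. Zierau, \emph{Certain components of Springer fibers and associated cycles for discrete series of $\mathrm{SU}(p,q)$}, with an appendix by P. Trapa, Represent. Theory 12 (2008), 403--434.

\bibitem[CNT]{CNT} D. Ciubotaru, K. Nishiyama and P. Trapa, \emph{Regular orbits of symmetric subgroups on partial flag varieties}, arXiv:0903.1039.

\bibitem[CM93]{CM} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[DD05]{DD05} B. Deng and J. Du, \emph{Monomial bases for quantum affine $\mathfrak{sl}_n$}, Adv. Math. 191 (2005), 276--304.

\bibitem[H81]{H81} R. Howe, \emph{Wave front sets of representations of Lie groups}, in: Automorphic forms, representation theory and arithmetic (Bombay, 1979), Tata Institute, 1981, 117--140.

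\bibitem[J14]{J14} D. Jiang, \emph{Automorphic integral transforms for classical groups I: endoscopy correspondences}, Contemp. Math. 614 (2014), 179--242.

\bibitem[JLLMZ]{JLLMZ} D. Jiang, D. Liu, Z. Luo, J.-J. Ma and L. Zhang, \emph{Arithmetic wavefront set and microlocal structure of Harish-Chandra character}, arXiv:2606.05735.

\bibitem[JLZ]{JLZ} D. Jiang, D. Liu and L. Zhang, \emph{Arithmetic wavefront sets and generic $L$-packets}, arXiv:2207.04700.

\bibitem[KR88]{KR88} A. N. Kirillov and N. Reshetikhin, \emph{The Bethe ansatz and the combinatorics of Young tableaux}, J. Soviet Math. 41 (1988), 925--955.

\bibitem[LLP]{LLP} L. Levine, H. Lyu and J. Pike, \emph{Double jump phase transition in a soliton cellular automaton}, arXiv:1706.05621.

\bibitem[O15]{O15} Y. Oshima, \emph{On the restriction of Zuckerman's derived functor modules $A_\Fq(\lambda)$ to reductive subgroups}, Amer. J. Math. 137 (2015), 1099--1138.

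\bibitem[SV00]{SV00} W. Schmid and K. Vilonen, \emph{Characteristic cycles and wave front cycles of representations of reductive Lie groups}, Ann. of Math. 151 (2000), 1071--1118.

\bibitem[St94]{St94} J. Stembridge, \emph{Some hidden relations involving the ten symmetry classes of plane partitions}, J. Combin. Theory Ser. A 68 (1994), 372--409.

\bibitem[Tr05]{Tr05} P. Trapa, \emph{Richardson orbits for real classical groups}, J. Algebra 286 (2005), 361--385.

\bibitem[VZ84]{VZ84} D. Vogan and G. Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984), 51--90.

\bibitem[Y97]{Y97} A. Yamamoto, \emph{Orbits in the flag variety and images of the moment map for classical groups I}, Represent. Theory 1 (1997), 329--404.

\end{thebibliography}

\end{document}
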